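\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{maintheorem}{Main Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\fpt}{fpt}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Div}{div}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
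\newcommand{\NN}{\mathbb{N}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\nord}{\overline{\ord}_{\fm}}
\newcommand{\hvol}{\widehat{\vol}}

\begin{document}

\title{Uniform Positivity of $F$-Signature from First Derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Luo--Polstra and Ajit--Apsley recently showed that the $F$-signatures of the prime characteristic reductions of a complex klt type singularity are bounded away from zero. Both proofs extract operators of unbounded order from a Taylor expansion, and control their denominators with the implicit function theorem or Hensel's lemma. We give a proof that needs only ordinary derivations and the product rule: differentiate a polynomial until it is a $p$th power, take the $p$th root, and repeat. We also give short proofs of the lower bounds of Luo and Polstra involving normalized volumes and Jacobian elements.
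\end{abstract}

\maketitle

\section{Introduction}

All rings in this article are commutative and noetherian. We write $(R,\fm,k)$ for a local ring, its maximal ideal, and its residue field.

\subsection{$F$-signature and Derivations}

Suppose that $(R,\fm,k)$ is an $F$-finite local domain of characteristic $p>0$ and dimension $d$. Its splitting ideals are
\[
I_e=\{r\in R\mid \varphi(F^e_*r)\in\fm \text{ for all }\varphi\in\Hom_R(F^e_*R,R)\},\qquad e\geq 1.
\]
The $F$-signature $s(R)$ is the limiting proportion of free summands in $F^e_*R$, and it is computed by $s(R)=\lim_{e\to\infty}\ell(R/I_e)/p^{ed}$, see \cite{Yao06,Tuc12}. It is positive exactly when $R$ is strongly $F$-regular \cite{AL03}. When $R$ is $F$-pure and $0\neq u\in\fm$, put $\nu_e(u)=\max\{j\mid u^j\notin I_e\}$. The $F$-pure threshold of $u$ is $\fpt_R(u)=\lim_{e\to\infty}\nu_e(u)/p^e$.

Call an element $\delta$ of a ring a \emph{denominator} for elements $x_1,\ldots,x_d$ if the ring has derivations $\theta_1,\ldots,\theta_d$ with
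\[
\theta_i(x_i)=\delta\quad\text{and}\quad \theta_i(x_j)=0\ \text{ for } j\neq i.
\]
One should think of $\theta_i$ as $\delta\,\partial/\partial x_i$. Our basic estimate bounds the $F$-signature by the behavior of a denominator under the \emph{first} iterate of Frobenius.

\begin{maintheorem}\label{main: derivations}
Let $(R,\fm,k)$ be an $F$-finite and $F$-pure local domain of characteristic $p>0$ and dimension $d$, which contains $k$ as a coefficient field. Assume that $k$ is perfect. If $0\neq\delta\in\fm$ is a denominator for some $x_1,\ldots,x_d\in R$, then
\[
s(R)\geq\frac{1}{d!}\left(\frac{\nu_1(\delta)}{2p}\right)^d.
\]
\end{maintheorem}

\subsection{$F$-signature in Characteristic Zero}

A normal local domain $R$ essentially of finite type over $\CC$ is of klt type if $(\Spec(R),\Delta)$ is klt for some effective $\QQ$-divisor $\Delta$. The general reductions of such a ring to prime characteristic are strongly $F$-regular \cite{Tak04}. Carvajal-Rojas, Schwede, and Tucker asked whether their $F$-signatures have a positive lower bound \cite[Question~5.9]{CRST18}. Takagi and Yamaguchi expressed this as the positivity of a number $s(R)$, whose definition is recalled in Section~\ref{subsec: models}. Special cases were settled in \cite{TY26,LiuPande26}. The full answer is the following theorem of Luo and Polstra \cite[Main Theorem~2]{LP26}, found independently by Ajit and Apsley \cite{AA26}. A simpler proof of it is the purpose of this article.

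\begin{maintheorem}\label{main: positivity}
If $R$ is a normal local domain of klt type, essentially of finite type over $\CC$, then $s(R)>0$.

In particular, let $\ZZ\subseteq\ZZ[z_1,\ldots,z_n]/P$ be a normal domain with $P\subseteq(z_1,\ldots,z_n)$, and let $R_\CC$ and $R_p$ be the local rings at the origin of its base changes to $\CC$ and $\FF_p$. If $R_\CC$ is of klt type, then $\liminf_{p\to\infty}s(R_p)>0$.
\end{maintheorem}

This follows quickly from Main Theorem~\ref{main: derivations}: denominators exist in characteristic $0$, and derivations reduce modulo $p$. Choosing a denominator of small degree recovers \cite[Main Theorem~3]{LP26}, in which $\hvol$ is the normalized volume of \cite{Li18}.

\begin{maintheorem}\label{main: volume}
For all $d\geq1$ and $c\geq 0$ there is a constant $C(d,c)>0$ with the following property. Let $R$ be the local ring at the vertex $x$ of a standard graded normal $\CC$-domain of dimension $d$ and embedding dimension $d+c$. If $X=\Spec(R)$ and $(X,\Delta)$ is klt, then
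\[
s(R)\geq C(d,c)\,\hvol(x,X,\Delta)^d.
\]
\end{maintheorem}

\subsection{Jacobian Elements and the $\alpha_F$-invariant}

The number $\nu_1(\delta)/p$ can fall short of $\fpt_R(\delta)$ by as much as $1/p$. This loss disappears as $p\to\infty$, but \cite[Main Theorem~1]{LP26} is an estimate in a fixed characteristic without it. That theorem also concerns the invariant
\[
\alpha_F(R)=\inf\{\fpt_R(u)\,\nord(u)\mid 0\neq u\in\fm\}
\]
of \cite{Pan23,TY26}, where $\nord(u)=\lim_{j\to\infty}\ord_\fm(u^j)/j$. We prove it separately, in a stronger form. It is not needed for the three theorems above.

\begin{maintheorem}\label{main: jacobian}
Let $(R,\fm,k)$ be an $F$-finite strongly $F$-regular local domain of dimension $d$ which is not regular. Suppose that $R$ is finite over a regular local subring $(A,\fn,k)$, and that $0\neq\delta\in R$ annihilates $\Omega_{R/A}$. Let $E$ satisfy $e_{\fn R}(R/uR)\leq E\,\nord(u)$ for all $0\neq u\in\fm$. Then
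\[
\alpha_F(R)\geq\frac{\fpt_R(\delta)}{2E}
\quad\text{and}\quad
s(R)\geq\frac1{d!}\left(\frac{\fpt_R(\delta)}{2}\right)^d\geq\frac{e(R)}{d!}\left(\frac{\fpt_R(\delta)}{2E}\right)^d.
\]
\end{maintheorem}

\begin{remark}
In \cite{LP26}, the extension $A\subseteq R=A[z_1,\ldots,z_c]/P$ is generically \'etale, and $\delta$ is the nonzero image of $\det(\partial f_i/\partial z_j)$ for generators $f_1,\ldots,f_c\in P$ of the localization of $P$ at itself. Cramer's rule, applied to the relations $\sum_j(\partial f_i/\partial z_j)\,dz_j=0$, shows that this $\delta$ annihilates $\Omega_{R/A}$.
\end{remark}

\subsection{Comparison with Earlier Work}

Derivations vanish on $p$th powers, so they cannot by themselves reduce a polynomial of degree comparable to $p^e$ to a nonzero constant. Both earlier proofs meet this difficulty with operators of order comparable to $p^e$. Luo and Polstra obtain them from the formal implicit function theorem, and then use field norms, an Izumi--Rees inequality that is uniform in $p$, and the $\alpha_F$-invariant. The shorter proof of Ajit and Apsley extends Hasse--Schmidt operators along a separable Noether normalization and bounds their denominators with Hensel's lemma.

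Our proof of Main Theorem~\ref{main: positivity} uses none of these tools. When differentiation arrives at a $p$th power we take its root, which moves us from $I_e$ to $I_{e-1}$, and derivations apply again. Apart from the standard formalism of reduction modulo $p$, the one substantial input is Takagi's theorem that klt pairs have strongly $F$-regular reductions. Both earlier proofs use it too.

Several ideas are borrowed. From \cite{LP26,AA26} we take the plan of playing an element of a splitting ideal against powers of a fixed element $\delta$, at a price of $\delta^2$ per derivative. Estimating $\ell(R/I_e)$ by counting polynomials of bounded degree is from \cite[Proposition~2.10]{AA26}, and our bound has the same shape as \cite[Theorem~2.11]{AA26}. The stability of splitting ideals under differential operators appears in \cite{BJN19}, and lower bounds for $s(R)$ coming from a single splitting appear in \cite{PT18}. Lemma~\ref{lem: pth power} is an elementary instance of Cartier descent, cf.\ \cite[Section~5]{Kat70}. The proof of Main Theorem~\ref{main: volume} follows \cite{LP26}, with a different element $\delta$.

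The proof of Main Theorem~\ref{main: jacobian} does use higher derivations and keeps the outline of \cite{LP26,AA26}. There the simplification is Lemma~\ref{lem: denominators}, a short induction that replaces the implicit function theorem and Hensel's lemma. We do not treat the ideal containments and multiplicity bounds of \cite[Main Theorem~4]{LP26}, which come from a separate determinant argument. Nor do we treat the results of \cite{AA26} on pairs and on the converse to Main Theorem~\ref{main: positivity}.

\section{Preliminaries}

\subsection{Splitting Ideals and $F$-pure Thresholds}

Let $(R,\fm,k)$ be an $F$-finite local domain of characteristic $p>0$.

\begin{lemma}\label{lem: splitting ideals}
Let $e\geq1$.
\begin{enumerate}
\item Every $R^{p^e}$-linear map $R\to R$ sends $I_e$ into itself. In particular, every derivation of $R$ does.
\item If $R$ is $F$-pure, then $r\in I_e$ if and only if $r^p\in I_{e+1}$.
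\end{enumerate}
\end{lemma}

\begin{proof}
A map as in (1) is an $R$-linear endomorphism of $F^e_*R$, and can be composed with any $\varphi\in\Hom_R(F^e_*R,R)$. In (2), the inclusion $F^e_*R\to F^{e+1}_*R$ given by $F^e_*r\mapsto F^{e+1}_*r^p$ is split. Hence the linear forms on $F^e_*R$ are exactly the restrictions of those on $F^{e+1}_*R$.
\end{proof}

Let $R$ be $F$-pure and $0\neq u\in\fm$. Since $u^{p^e}\in I_e$, we have $\nu_e(u)<p^e$. Since $u^{\nu_1(u)+1}\in I_1$, part (2) gives $\nu_e(u)<(\nu_1(u)+1)p^{e-1}$, and so
\begin{equation}\label{eq: first digit}
\frac{\nu_1(u)}{p}\geq\fpt_R(u)-\frac1p.
\end{equation}
Free summands stay free under localization, so $s(R_\fp)\geq s(R)$ for every prime $\fp$.

\subsection{Models and General Reductions}\label{subsec: models}

Let $T$ be a finitely generated normal $\CC$-domain and $R=T_\fp$. A model consists of a finitely generated $\ZZ$-algebra $B\subseteq\CC$ and a finitely generated $B$-algebra $T_B\subseteq T$, such that $T_B\otimes_B\CC=T$ and $\fp_B=\fp\cap T_B$ generates $\fp$. For a closed point $\mu\in\Spec(B)$, the field $B/\mu$ is finite; set $T_\mu=T_B/\mu T_B$. A property holds for \emph{general} $\mu$ if it holds at all closed points of a dense open set. For general $\mu$, the ring $T_\mu$ is a normal domain of dimension $\dim(T)$ and $\fp_BT_\mu$ is prime. We let $R_\mu$ be the localization at this prime. A given nonzero element of $T_B$ has nonzero image in $T_\mu$ for general $\mu$.

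Following \cite[Definition~4.1]{TY26}, $s(R)$ is the supremum of the numbers $\sigma$ such that $s(R_\mu)\geq\sigma$ for general $\mu$. It does not depend on the model \cite[Proposition~4.2]{TY26}, so we may enlarge $B$ freely. For the ring $R_\CC$ of Main Theorem~\ref{main: positivity}, a model over a localization of $\ZZ$ gives $s(R_\CC)=\liminf_{p\to\infty}s(R_p)$.

If $(\Spec(R),\Delta)$ is klt and $\delta\neq0$ lies in the maximal ideal, write $\lct_{(R,\Delta)}(\delta)$ for the supremum of those $t$ for which $(\Spec(R),\Delta+t\Div(\delta))$ is klt. It is positive \cite[Corollary~2.35]{KM98}. By \cite[Corollary~3.4]{Tak04}, the general reductions of a klt pair are strongly $F$-regular pairs. Applying this to $\Delta+t\Div(\delta)$ and then forgetting $\Delta$ gives the form we need.

\begin{theorem}[Takagi]\label{thm: takagi}
In this situation, let $0<t<\lct_{(R,\Delta)}(\delta)$ be rational. For general $\mu$, the ring $R_\mu$ is strongly $F$-regular and $\fpt_{R_\mu}(\delta)\geq t$.
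\end{theorem}

\section{Derivations, $p$th Roots, and Uniform Positivity}

For $\alpha\in\NN^d$, let $|\alpha|=\sum_i\alpha_i$. On a polynomial ring in $X_1,\ldots,X_d$, let $\partial_i=\partial/\partial X_i$, and let $\partial^\alpha=\partial_1^{\alpha_1}\cdots\partial_d^{\alpha_d}$ be the ordinary iterated derivative.

\begin{lemma}\label{lem: pth power}
Let $k$ be a perfect field of characteristic $p>0$ and $0\neq g\in k[X_1,\ldots,X_d]$. There are $\alpha\in\NN^d$ and a nonzero polynomial $h$ such that
\[
\partial^\alpha g=h^p\quad\text{and}\quad|\alpha|+p\deg(h)\leq\deg(g).
\]
\end{lemma}

\begin{proof}
Differentiate as long as possible: choose $\alpha$ with $|\alpha|$ maximal such that $\partial^\alpha g\neq0$. All partial derivatives of $\partial^\alpha g$ vanish, so it is a polynomial in $X_1^p,\ldots,X_d^p$, and hence a $p$th power. Its degree is at most $\deg(g)-|\alpha|$.
\end{proof}

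\begin{proposition}\label{prop: descent}
Keep the hypotheses of Main Theorem~\ref{main: derivations} and set $N=\nu_1(\delta)$. Let $e\geq1$ and $a\geq0$ be integers and let $0\neq g\in k[X_1,\ldots,X_d]$. If
\[
a+2\deg(g)\leq Np^{e-1},
\]
then $\delta^ag(x_1,\ldots,x_d)\notin I_e$.
\end{proposition}

\begin{proof}
We use the same letter for a polynomial and its value at $(x_1,\ldots,x_d)$. The derivations $\theta_i$ vanish on the perfect field $k$, so $\theta_i(g)=\delta\,\partial_ig$. The product rule gives
\[
\delta^{a+2}\,\partial_ig=\delta\,\theta_i(\delta^ag)-a\,\theta_i(\delta)\,\delta^ag.
\]
As $I_e$ is an ideal stable under $\theta_i$, for every polynomial $g$ and every $a\geq 0$ we obtain
\begin{equation}\label{eq: one step}
\delta^ag\in I_e\quad\Longrightarrow\quad\delta^{a+2}\,\partial_ig\in I_e.
\end{equation}

Suppose that the proposition fails, and take a counterexample $(e,a,g)$ with $e$ least. Choose $\alpha$ and $h$ by Lemma~\ref{lem: pth power}, and put $b=a+2|\alpha|$. Repeated use of \eqref{eq: one step} gives
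\[
\delta^bh^p\in I_e,\quad\text{where}\quad b+2p\deg(h)\leq a+2\deg(g)\leq Np^{e-1}.
\]
If $e=1$, then $N<p$ forces $h$ to be a nonzero constant, and $b\leq N$. Thus $\delta^N\in I_1$, contrary to the definition of $N$.

If $e>1$, the integer $a'=Np^{e-2}-2\deg(h)$ satisfies $pa'\geq b\geq0$. Hence $(\delta^{a'}h)^p\in I_e$, and so $\delta^{a'}h\in I_{e-1}$ by Lemma~\ref{lem: splitting ideals}(2). Now $(e-1,a',h)$ is a counterexample, contrary to the choice of $e$.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main: derivations}]
Let $M=\lfloor Np^{e-1}/2\rfloor$. By the case $a=0$ of Proposition~\ref{prop: descent}, the polynomials of degree at most $M$ inject into $R/I_e$. Therefore
\[
\ell(R/I_e)=\dim_k(R/I_e)\geq\binom{M+d}{d}\geq\frac{(M+1)^d}{d!}\geq\frac{p^{ed}}{d!}\left(\frac{N}{2p}\right)^d.
\]
Divide by $p^{ed}$ and let $e\to\infty$.
\end{proof}

\begin{corollary}\label{cor: lct bound}
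Let $T$ be a finitely generated normal $\CC$-domain of dimension $d\geq1$, let $\fq$ be a maximal ideal, and let $R=T_\fq$. Suppose that $(\Spec(R),\Delta)$ is klt, and that $0\neq\delta\in\fq$ is a denominator for $x_1,\ldots,x_d\in T$, by means of $\CC$-linear derivations $\theta_i$ of $T$. Then
\[
s(R)\geq\frac1{d!}\left(\frac{\lct_{(R,\Delta)}(\delta)}{2}\right)^d.
\]
\end{corollary}

\begin{proof}
Write $T=\CC[z_1,\ldots,z_n]$ with $\fq=(z_1,\ldots,z_n)$. Choose a model $T_B=B[z_1,\ldots,z_n]$ that contains $\delta$, the $x_i$, and the $\theta_i(z_j)$. Each $\theta_i$ restricts to a $B$-linear derivation of $T_B$, and so induces derivations of $T_\mu$ and $R_\mu$. For general $\mu$, then, $R_\mu$ is a $d$-dimensional local domain with finite coefficient field $B/\mu$, and $\delta$ is a nonzero denominator in its maximal ideal.

Fix rational numbers $0<t'<t<\lct_{(R,\Delta)}(\delta)$. For general $\mu$, the characteristic $p$ of $B/\mu$ exceeds $1/(t-t')$. Theorem~\ref{thm: takagi} and \eqref{eq: first digit} then show that $R_\mu$ is $F$-pure and $\nu_1(\delta)/p\geq t'$. By Main Theorem~\ref{main: derivations}, $s(R_\mu)\geq(t'/2)^d/d!$. Let $t'$ tend to $\lct_{(R,\Delta)}(\delta)$.
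\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main: positivity}]
Write $R=T_\fp$, where $T=\CC[z_1,\ldots,z_n]$ is a normal domain of dimension $d$. If $d=0$ then $s(R)=1$, so assume $d\geq1$. After inverting an element outside $\fp$, there is a klt pair $(\Spec(T),\Delta)$. Choose a maximal ideal $\fq\supseteq\fp$. The general reductions of $R$ are localizations of those of $T_\fq$, so $s(R)\geq s(T_\fq)$.

Let $x_1,\ldots,x_d\in T$ be a transcendence basis over $\CC$. The derivations $\partial/\partial x_i$ of $\CC(x_1,\ldots,x_d)$ extend to the fraction field of $T$. Choose $0\neq\delta\in\fq$ so that the finitely many elements $\delta\,\partial z_j/\partial x_i$ lie in $T$. Then each $\theta_i=\delta\,\partial/\partial x_i$ is a derivation of $T$, and Corollary~\ref{cor: lct bound} gives $s(T_\fq)>0$.
\end{proof}

For Main Theorem~\ref{main: volume} we use two published results, as in \cite{LP26}. First, a rational singularity of dimension $d$ and embedding dimension $d+c$ has multiplicity at most $m:=\binom{d+c-1}{d-1}$ \cite[Theorem~3.1]{HW15}. This applies to klt singularities, which are rational. Second, by \cite[Lemma~3.4]{Zhu24}, there is a constant $c_0>0$ depending only on $d$ such that
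\begin{equation}\label{eq: zhuang}
\lct_{(R,\Delta)}(\delta)\geq\frac{c_0\,\hvol(x,X,\Delta)}{A_{(X,\Delta)}(v)^{d-1}\,\vol(v)\,v(\delta)}
\end{equation}
whenever $x\in(X,\Delta)$ is a $d$-dimensional klt singularity with local ring $(R,\fm)$, $v$ is a divisorial valuation centered at $x$, and $0\neq\delta\in\fm$. Here $A_{(X,\Delta)}(v)$ is the log discrepancy and $\vol(v)$ is the volume of $v$.

\begin{proof}[Proof of Main Theorem~\ref{main: volume}]
Let $T$ be the graded ring. Choose a basis $x_1,\ldots,x_d,z_1,\ldots,z_c$ of $T_1$ such that $T$ is finite over $\CC[x_1,\ldots,x_d]$. Its rank is $e(R)\leq m$, so the minimal polynomial $f_j\in\CC[x_1,\ldots,x_d][Z]$ of $z_j$ is homogeneous of degree at most $m$. Differentiating $f_j(z_j)=0$ shows that $f_j'(z_j)\,\partial z_j/\partial x_i\in T$. Hence $\delta=x_1\prod_jf_j'(z_j)$ is a nonzero denominator, homogeneous of positive degree at most $1+cm$.

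Let $v=\ord_\fm$, the valuation of the exceptional divisor of the blowup of $x$. Then $\vol(v)=e(R)\leq m$ and $v(\delta)\leq1+cm$. The form
\[
dx_1\wedge\cdots\wedge dx_d=x_1^{d-1}\,dx_1\wedge d(x_2/x_1)\wedge\cdots\wedge d(x_d/x_1)
\]
defines an effective canonical divisor $K_X$, and it vanishes to order $d-1$ along the exceptional divisor. Thus $A_{(X,\Delta)}(v)=d-v(K_X+\Delta)\leq d$. By \eqref{eq: zhuang} and Corollary~\ref{cor: lct bound}, we may take
\[
C(d,c)=\frac1{d!}\left(\frac{c_0}{2d^{d-1}m(1+cm)}\right)^d.\qedhere
\]
\end{proof}

\section{Jacobian Elements and Bounds in a Fixed Characteristic}

Throughout this section $A\subseteq R$ and $\delta$ are as in Main Theorem~\ref{main: jacobian}. Note that $\delta\in\fm$. Otherwise $\Omega_{R/A}=0$, so $\fm=\fn R$ and $R$ is regular.

Assume for the moment that $A=k[[x_1,\ldots,x_d]]$, and let $K\subseteq L$ be the fraction fields of $A$ and $R$. Since $\delta$ annihilates $\Omega_{R/A}$, the extension $L/K$ is separable, and so formally \'etale. The Taylor map $A\to A[[y_1,\ldots,y_d]]$, $x_i\mapsto x_i+y_i$, therefore extends to a ring homomorphism
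\[
\tau\colon L\to L[[y_1,\ldots,y_d]],\qquad\tau(r)=\sum_{\alpha\in\NN^d}D_\alpha(r)y^\alpha,\qquad D_0=\mathrm{id}.
\]
The Hasse derivatives $D_\alpha$ preserve $A$ and satisfy $D_\alpha(rr')=\sum_{\beta+\gamma=\alpha}D_\beta(r)D_\gamma(r')$. If $|\alpha|<p^e$ then $D_\alpha$ is $L^{p^e}$-linear, because $\tau(r^{p^e})\equiv r^{p^e}$ modulo $(y_1^{p^e},\ldots,y_d^{p^e})$.

The next lemma plays the role of \cite[Lemma~3.1]{LP26} and \cite[Proposition~2.6]{AA26}. Its proof uses the familiar principle that a component of a higher derivation is a derivation modulo the earlier components. See \cite{NM12} for a related use of Jacobian ideals.

\begin{lemma}\label{lem: denominators}
If $\alpha\neq0$, then $\delta^{2|\alpha|-1}D_\alpha(R)\subseteq R$.
\end{lemma}

\begin{proof}
We induct on $|\alpha|$. Let $\eta=\delta^{2|\alpha|-2}D_\alpha$. For $r,r'\in R$,
\[
\eta(rr')-r\eta(r')-r'\eta(r)=\sum_{\substack{\beta+\gamma=\alpha\\ \beta,\gamma\neq0}}\bigl(\delta^{2|\beta|-1}D_\beta(r)\bigr)\bigl(\delta^{2|\gamma|-1}D_\gamma(r')\bigr).
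\]
The right side lies in $R$ by induction, and is an empty sum if $|\alpha|=1$. So $\eta$ induces a derivation $R\to L/R$, which vanishes on $A$. It factors through $\Omega_{R/A}$, and is therefore annihilated by $\delta$.
\end{proof}

We now drop the assumption that $A$ is complete.

\begin{corollary}\label{cor: order bound}
If $g\in I_e\cap A$, then $\ord_\fn(g)>\nu_e(\delta)/2$.
\end{corollary}

\begin{proof}
The completion $\widehat R=R\otimes_A\widehat A$ is a strongly $F$-regular domain, its splitting ideals contract to those of $R$, and $\delta$ annihilates $\Omega_{\widehat R/\widehat A}$. So we may assume that $A=k[[x_1,\ldots,x_d]]$.

Suppose that $n=\ord_\fn(g)\leq\nu_e(\delta)/2$; in particular $n<p^e$. Choose a monomial $x^\alpha$ of degree $n$ that occurs in $g$. Then $D_\alpha(g)$ is a unit. By Lemma~\ref{lem: denominators}, $\delta^{2n}D_\alpha$ is an $R^{p^e}$-linear map $R\to R$, so it preserves $I_e$. Hence $\delta^{2n}\in I_e$, which contradicts $2n\leq\nu_e(\delta)$.
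\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main: jacobian}]
Since $A$ and $R$ have the same residue field, lengths and multiplicities of $R$-modules may be computed over $A$. Let $M=\lfloor\nu_e(\delta)/2\rfloor$. By Corollary~\ref{cor: order bound},
\[
\ell(R/I_e)\geq\ell\bigl(A/(I_e\cap A)\bigr)\geq\ell(A/\fn^{M+1})=\binom{M+d}{d}\geq\frac1{d!}\left(\frac{\nu_e(\delta)}2\right)^d.
\]
Dividing by $p^{ed}$ gives the first bound for $s(R)$.

Let $0\neq u\in\fm$. For every $j\geq1$, additivity of multiplicity and \cite[Theorem~14.9]{Mat86} give
\[
j\,e_{\fn R}(R/uR)=e_{\fn R}(R/u^jR)\geq e(R/u^jR)\geq\ord_\fm(u^j)\,e(R).
\]
Thus $e_{\fn R}(R/uR)\geq e(R)\,\nord(u)$. It follows that $E\geq e(R)\geq1$, so $E^d\geq e(R)$. This is the second inequality in the bound for $s(R)$.

Finally, $R$ is normal, so the primary components of $uR$ have height one. By going-down, so do their contractions to $A$. As $A$ is factorial, $uR\cap A=hA$ for some $0\neq h\in\fn$. The inclusion $A/hA\subseteq R/uR$ of $(d-1)$-dimensional $A$-modules yields
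\[
\ord_\fn(h)=e(A/hA)\leq e_{\fn R}(R/uR)\leq E\,\nord(u).
\]
Since $u$ divides $h$, we have $h^{\nu_e(u)+1}\in I_e\cap A$. Corollary~\ref{cor: order bound} now gives
\[
(\nu_e(u)+1)\,E\,\nord(u)\geq(\nu_e(u)+1)\ord_\fn(h)>\frac{\nu_e(\delta)}2.
\]
Dividing by $p^e$ and passing to the limit, $\fpt_R(u)\,\nord(u)\geq\fpt_R(\delta)/(2E)$. Take the infimum over $u$.
\end{proof}

\end{document}
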